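\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\bN}{\mathbf N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ainf}{\mathbf A_{\inf}}
\newcommand{\Acr}{\mathbf A_{\mathrm{cris}}}
\newcommand{\Bcr}{\mathbf B_{\mathrm{cris}}}
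\newcommand{\BdR}{\mathbf B_{\mathrm{dR}}}
\newcommand{\ODcr}{\cO\mathbf D_{\mathrm{cris}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tp}{\tilde p}

\title{\textsc{Crystalline representations as direct summands\\ of representations of finite $q$-height}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Over a small unramified base, we prove that a $p$-adic representation is crystalline if and only if it is a direct summand of a representation of finite $q$-height. The latter can be chosen with a free Wach module and with Hodge--Tate weights in the same interval. Passing to a summand is necessary: over every such base of positive relative dimension, we construct crystalline representations in which no lattice has a projective Wach module. There are examples of Hodge--Tate length $p$ and examples of dimension $3$, and both values are minimal.

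\tableofcontents

\section{Introduction}

Wach modules detect crystalline representations inside the category of $(\vp,\Gamma)$-modules. Abhinandan \cite{Abh21} carried them over to \'etale algebras over a formal torus, and proved that the representations which possess one are crystalline. This article turns that theorem into a characterization of crystalline representations, valid for all primes and all weights.

\subsection{The arithmetic case}

Let $F$ be a finite unramified extension of $\QQ_p$. By work of Fontaine, Wach, Colmez and Berger \cite{Fon90,Wac96,Col99,Ber04}, lattices in crystalline representations of $G_F$ correspond to Wach modules. These are finite \emph{free} $O_F[[\pi]]$-modules with an action of $\Gamma_F$ that is trivial modulo $\pi$, and a Frobenius that becomes an isomorphism after inverting $q=\vp(\pi)/\pi$.

\subsection{The relative case}

Let $R$ be the $p$-adic completion of an \'etale algebra over $O_F\{X_1^{\pm1},\dots,X_d^{\pm1}\}$, with non-empty geometrically integral special fiber. Let $G_R$ be the fundamental group of $R[1/p]$. A $\ZZ_p$-representation $T$ of $G_R$ has an \'etale $(\vp,\Gamma_R)$-module $\mathbf D(T)$ over $\mathbf A_R$, which contains the $\mathbf A_R^+$-module $\mathbf D^+(T)$.

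\subsubsection{Representations of finite $q$-height}

\begin{defi}[{\cite[Definition 1.3]{Abh21}}]\label{def:fqh}
A $p$-adic representation $V$ of $G_R$ is \emph{positive of finite $q$-height}, of height $\le s$, if for some $G_R$-stable lattice $T\subset V$ there is a finite projective $\mathbf A_R^+$-module $N\subset\mathbf D^+(T)$ such that:
\begin{enumerate}
\item $N$ is stable under $\vp$ and $\Gamma_R$, and $\mathbf A_R\otimes N=\mathbf D(T)$;
\item $q^s$ kills $N/\vp^*N$;
\item $\Gamma_R$ acts trivially on $N/\pi N$;
\item $\mathbf A_{R'}^+\otimes N$ is free for some finite \'etale extension $R'\subset\overline R$ of $R$.
\end{enumerate}
Tate twists of such representations are said to be of \emph{finite $q$-height}.
\end{defi}

The main theorem of \cite{Abh21}, Theorem 1.5 there, says that such a $V$ is crystalline, and recovers $\ODcr(V)$ from $N$. The converse is raised in the same paper, and proved for representations attached to free Fontaine--Laffaille modules of level $[0,p-2]$.

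Later work obtains a converse by giving up projectivity. Crystalline lattices are classified by Wach modules which are only required to have depth two along $(p,\pi)$ \cite{Abh23}. Equivalently \cite{Abh24}, they are classified by the completed or analytic prismatic $F$-crystals of \cite{DLMS,GR24}; see \cite{Guo26} for regular bases. Projectivity holds for Hodge--Tate length at most $p-2$ \cite[\S5.3]{Wur}. Over a ramified base, \cite{DLMS} exhibits a lattice for which it fails, following \cite{VZ}. These results do not say how large the class in Definition \ref{def:fqh} is, since in that definition one is free to change the lattice.

\subsubsection{Main results}

\begin{thm}[see Theorem \ref{thm:summand}]\label{intro:A}
Let $V$ be a $p$-adic representation of $G_R$ and $s\in\NN$. The following are equivalent:
\begin{enumerate}
\item $V$ is crystalline with Hodge--Tate weights in $[-s,0]$;
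\item $V$ is a direct summand of a positive finite $q$-height representation of height $\le s$;
\item the same holds with a free module $N$ in Definition \ref{def:fqh}.
\end{enumerate}
\end{thm}

One would like to delete the words ``a direct summand of''. This is impossible as soon as $d\ge1$, and we find the first Hodge--Tate length and the first dimension at which it fails.

\begin{thm}[see Theorems \ref{thm:counter} and \ref{thm:small}]\label{intro:B}
Assume $d\ge1$.
\begin{enumerate}
\item There are crystalline representations of $G_R$ in which no lattice has a projective Wach module, and which are therefore not of finite $q$-height. One of them has dimension $10$ and Hodge--Tate weights $0,-1,-p$. Another has dimension $3$.
\item A crystalline representation is of finite $q$-height if its weights lie in an interval of length $p-1$, or if no two of its weights are consecutive integers. This covers all crystalline representations of dimension at most $2$.
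\end{enumerate}
\end{thm}

\begin{rem}
Thus, for $d\ge1$, the category of finite $q$-height representations is not closed under direct summands, and its idempotent completion is the category of crystalline representations. A prismatic $F$-crystal in vector bundles evaluates to a projective Wach module \cite{Abh24}. So the representations in Theorem \ref{intro:B}(i) do not come from such crystals, even up to isogeny.
\end{rem}

We describe the proofs briefly. For Theorem \ref{intro:A} we need many free Wach modules. Starting from a free module $P$ with $\Gamma_R$-action, we enlarge $\vp^*P$ along $q=0$, using divided differences of the orbits of a few elements in general position. Iterating this operation converges to a Wach module. The idea of approximating a $\Gamma$-action by means of Frobenius goes back to \cite{Wac97}. A mapping cone then yields the direct summand.

For Theorem \ref{intro:B}(i) we move the Hodge filtration of a residually irreducible representation of $G_{\QQ_p}$. The direction is chosen to be small with respect to the Galois lattice, but not integral with respect to the lattice $N/\pi N$. The first property makes the family admissible, and the second rules out projectivity.

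\subsection{Setup and notations}

The prime $p$ is arbitrary, $0\in\NN$, and $\QQ_p(1)$ has weight $1$. Period rings are denoted as in \cite{Abh21}. We put $\Gamma=\Gamma_R$ and $A=\mathbf A_R^+$, and identify $A$ with $R[[\pi]]$ by writing $X_i$ for $[X_i^\flat]$. This ring is regular and $(p,\pi)$-adically complete.

Set $\eps=1+\pi$ and $t=\log\eps$. Then $\vp(\eps)=\eps^p$ and $\vp(X_i)=X_i^p$. The elements of $\Gamma$ are the
\[
g_\beta=\gamma_1^{\beta_1}\cdots\gamma_d^{\beta_d}\sigma_{\beta_0}\quad(\beta\in\ZZ_p^\times\times\ZZ_p^d),\qquad g_\beta(\eps)=\eps^{\beta_0},\quad g_\beta(X_i)=\eps^{\beta_i}X_i,
\]
and $\Gamma_F=\{\sigma_a\}$ acts $R$-linearly. Let $\zeta$ be the image of $\eps$ in $A/q$, so that $A/q=\ZZ_p[\zeta]\otimes R$. For integers $a\ne b$, the element $\eps^a-\eps^b$ is a unit times $\vp^v(\pi)=\pi q\vp(q)\cdots\vp^{v-1}(q)$, where $v=v_p(a-b)$. We write $x^{[k]}=x^k/k!$, also for multi-indices.

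\section{Wach modules}

This section collects the results of \cite{Abh23} that we use, and describes Wach modules near $\pi=0$ and $q=0$.

\subsection{Wach modules and crystalline lattices}

\begin{defi}
A \emph{$\Gamma$-module} is a finitely generated $A$-module $P$ on which $(\pi,p)$ is a regular sequence, with a continuous semilinear $\Gamma$-action that is trivial on $P/\pi P$. A \emph{Wach module} is a $\Gamma$-module $N$ with an equivariant isomorphism $\vp^*N[1/q]\cong N[1/q]$, which we treat as an identification. It has \emph{height $\le s$} if $q^sN\subset\vp^*N\subset N$.
\end{defi}

If $P$ is a $\Gamma$-module, then so is $\vp^*P$, and $(p,\pi)$ is also regular on $P$. Hence, for $a\in\ZZ_p[[\pi]]$ not divisible by $p$,
\begin{equation}\label{eq:tf}
\text{$p$, and every $b\in\ZZ_p[[\pi]]$ prime to $a$, act injectively on $P/aP$.}
\end{equation}
For the assertion about $b$, note that $(a,b)$ contains a power of $p$.

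\begin{thm}[{\cite[Theorems 1.5, 1.9 and Remark 1.2]{Abh23}; \cite{Ber04} if $d=0$}]\label{thm:abh}
There is an equivalence $T\mapsto\bN(T)$ from lattices in crystalline representations of $G_R$ to Wach modules, with $\mathbf A_R\otimes\bN(T)=\mathbf D(T)$. For $N=\bN(T)$, the module $N[1/p]$ is projective, and
\[
(N/\pi N)[1/p]\cong\ODcr(T[1/p])
\]
naturally as filtered $(\vp,\partial)$-modules. On the left, the connection is induced by the $(\gamma_i-1)/\pi$, and $\Fil^k$ is spanned by the image of $\{n\in N:\vp(n)\in q^kN\}$.
\end{thm}

\begin{rem}\label{rem:basic}
(i) The module in Definition \ref{def:fqh} is a Wach module, so it is $\bN(T)$. Conversely, suppose $\bN(T)$ is projective of height $\le s$ and satisfies (iv). Then it meets Definition \ref{def:fqh}. Indeed, the coordinate matrix $B$ of a set of generators in a basis of $T$ satisfies $\vp(B)=BC$ with $C$ over $A$, so $\bN(T)\subset\mathbf D^+(T)$ by \cite[Lemma 3.9]{Abh21}.

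(ii) Wach modules of height $\le s$ are stable under kernels. For $N'=\ker(N\to N'')$ we have $N'/\pi\subset N/\pi$, and $\vp^*N'=\vp^*N\cap N'[1/q]$ because $\vp$ is flat. They are also stable under the twisted dual $N^*=\mathrm{Hom}_A(N,\bN(\ZZ_p(-s)))$.
\end{rem}

\subsection{Taylor expansions}

Let $P$ be a $\Gamma$-module, $M=P/\pi P$ and $D=M[1/p]$. Let $\widehat P$ be the $\pi$-adic completion of $P[1/p]$. Since $\sigma_a$ acts by $a^j$ on $t^j\widehat P/t^{j+1}\widehat P$, the $\Gamma_F$-invariants of $\widehat P$ map isomorphically onto $D$. So $\widehat P=D[[t]]$.

The operators $\partial_i=t^{-1}\log\gamma_i$ commute with each other. They commute with $\Gamma_F$ because $\sigma_a\gamma_i\sigma_a^{-1}=\gamma_i^a$. Hence they act on $D$. They agree with $(\gamma_i-1)/\pi$ modulo $\pi$, so they preserve $M$. For $m_j\in D$ we have
\begin{equation}\label{eq:taylor0}
g_\beta\Big(\sum_jt^jm_j\Big)=\sum_j(\beta_0t)^j\exp\Big(\sum_{i\ge1}\beta_it\partial_i\Big)m_j.
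\end{equation}

Now let $n\in\vp^*P$. Write $n=\sum_e\eps^{e_0}X^{e'}\otimes n_e$, where $e=(e_0,e')\in\{0,\dots,p-1\}^{d+1}$, and expand $n_e=\sum_jt^jn_{e,j}$ with $n_{e,j}\in D$. Take variables $Y=(Y_0,\dots,Y_d)$, and let $z_i=\log(Y_i^p)$, a power series in $Y_i^p-1$. In the $\vp(\pi)$-adic completion of $\vp^*P[1/p]$, formula \eqref{eq:taylor0} gives
\begin{equation}\label{eq:taylor}
g_\beta(n)=G_n(\eps^{\beta_0},\dots,\eps^{\beta_d}),\qquad
G_n(Y)=\sum_{e,j}Y^eX^{e'}\otimes z_0^j\exp\Big(\sum_{i\ge1}z_i\partial_i\Big)n_{e,j}.
\end{equation}

Let $\widehat A$ be the $q$-adic completion of $A[1/p]$ and $\tau=\log(\eps^p)$. Then $\widehat A=(\QQ_p(\zeta)\otimes R)[[\tau]]$, $\tau\widehat A=q\widehat A$ and $\eps=\zeta\exp(\tau/p)$. Moreover $\widehat A\otimes\vp^*P=\widehat A\otimes_{\vp,R}D$.

\begin{lem}\label{lem:hodge}
For a Wach module $N$ and $D=(N/\pi N)[1/p]$ we have
\[
\widehat A\otimes_AN=\sum_kq^{-k}\widehat A\otimes_{\vp,R}\Fil^kD.
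\]
In particular, $\bN(T)$ has height $\le s$ if and only if the weights of $T[1/p]$ lie in $[-s,0]$.
\end{lem}

\begin{proof}
The module $\Lambda=\widehat A\otimes N$ is $\Gamma$-stable, and lies between two $\tau$-power multiples of $\bigoplus_{e'}X^{e'}\otimes(\QQ_p(\zeta)\otimes D)[[\tau]]$. On the quotient of these two, $\gamma_i$ acts on the summand $e'$ as $\zeta^{e_i}$ times a unipotent operator, and $\sigma_{1+p}$ acts on the terms in $\tau^j$ by $(1+p)^j$. So $\Lambda$ decomposes according to $e'$ and $j$. The $X_i$ are units, and $\Gamma_F$ surjects onto $\mathrm{Gal}(\QQ_p(\zeta)/\QQ_p)$. Therefore the piece $(e',-k)$ of $\Lambda$ is $X^{e'}\tau^{-k}\QQ_p(\zeta)\otimes D^k$ for a subspace $D^k\subset D$.

An element $m=\sum t^jm_j$ of $\widehat N$ thus has $\vp(m)\in q^k\Lambda$ exactly when $m_j\in D^{k-j}$ for all $j$. This condition depends only on $m$ modulo a power of $t$, so $D^k=\Fil^kD$. The last assertion follows from \eqref{eq:tf}.
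\end{proof}

\section{Free Wach modules}

\subsection{Statement of the main result}

\begin{thm}\label{thm:summand}
Let $V$ be a crystalline representation of $G_R$ with weights in $[-s,0]$. There is a crystalline representation $V'$ with weights in $[-s,0]$ such that $V\oplus V'$ contains a lattice whose Wach module is free.
\end{thm}

With Remark \ref{rem:basic}(i), this is the implication (i)$\Rightarrow$(iii) of Theorem \ref{intro:A}. The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from \cite[Theorem 1.5]{Abh21} and Lemma \ref{lem:hodge}. The main step of the proof is the following.

\begin{prop}\label{prop:quot}
Every Wach module of height $\le s$ is a quotient of a free Wach module of height $\le s$.
\end{prop}

\subsection{Divided differences}

Let $\cI=\{\alpha\in\NN^{d+1}:p\nmid\alpha_0\}$. Put $w(\alpha)=\sum_i\lfloor\alpha_i/p\rfloor$ and $\cI_r=\{\alpha\in\cI:w(\alpha)\le r\}$. For $a\in\NN$ put $\langle a\rangle=\prod_{k\ge1}\vp^k(q)^{\lfloor a/p^{k+1}\rfloor}$. Define
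\[
\delta_\alpha=\sum_{\beta\in\cI,\ \beta\le\alpha}\ \prod_{i=0}^d\frac{\langle\alpha_i\rangle}{\prod_{0\le j\le\alpha_i,\ j\ne\beta_i}(\eps^{\beta_i}-\eps^j)}\ g_\beta .
\]
Here and below, products over $j$ omit the multiples of $p$ when $i=0$. Up to the factor $\prod\langle\alpha_i\rangle$, the element $\delta_\alpha n$ is Newton's divided difference of $G_n$ at the nodes $Y_i=\eps^j$. For $\alpha^0=(1,0,\dots,0)$ we have $\delta_{\alpha^0}=1$.

At most $\lfloor\alpha_i/p^{k+1}\rfloor$ of the indices $j$ are congruent to $\beta_i$ modulo $p^{k+1}$, with equality if $\beta_i=\alpha_i$. Consequently
\begin{equation}\label{eq:coef}
q^{w(\alpha)}\delta_\alpha\text{ has coefficients in }\ZZ_p[[\pi]][1/\pi],\text{ and that of }g_\alpha\text{ is prime to }q.
\end{equation}

\begin{lem}\label{lem:delta}
Let $P$ be a $\Gamma$-module.
\begin{enumerate}
\item The operators $\delta_\alpha$ preserve $\vp^*P$.
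\item Fix $r\in\NN$. For $n\in\vp^*P$ and $\alpha\in\cI_r$ put $n_\alpha=q^{w(\alpha)-r}\delta_\alpha n$. There are $a^r_{g,\alpha,\beta}\in\ZZ_p[[\pi]][1/p]$, independent of $P$ and $n$, such that for all $g\in\Gamma$
\[
g(n_\alpha)\equiv\sum_{\beta\in\cI_r}a^r_{g,\alpha,\beta}\,n_\beta\pmod{q\,\vp^*P[1/p]}.
\]
\item Let $a$ be a product of elements $\vp^k(q)$ with $k\ge0$. If a linear map $u\colon P\to P'$ of $\Gamma$-modules is equivariant modulo $a$, then $\vp^*u$ commutes with the $\delta_\alpha$ modulo $\vp(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Leibniz rule, the divided difference of index $\alpha$ of a polynomial in $(Y_0^p-1,\dots,Y_d^p-1)^k$ lies in $\vp(\pi)^{\max(k-|\alpha|,0)}\QQ_p[\eps]$. By \eqref{eq:taylor}, $\delta_\alpha n$ therefore lies in the $\vp(\pi)$-adic completion of $\vp^*P[1/p]$. It also lies in $\vp^*P[1/\vp(\pi)]$ by \eqref{eq:coef}. Now use \eqref{eq:tf}.

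(ii) Work in $\vp^*P[1/p]/q^{r+1}$, where $\eps^{\beta_i}=\zeta^{\beta_i}\exp(\beta_i\tau/p)$. By \eqref{eq:taylor}, on each residue class modulo $p$ the function $\beta\mapsto g_\beta(n)$ is a polynomial of total degree $\le r$. The points of $\cI_r$ in the class of $b\in\cI_0$ are the $b+pk$ with $k\in\NN^{d+1}$, $|k|\le r$. Such a polynomial is determined by its values at these points. So every element of $\Gamma$ acts as a universal $\QQ_p$-linear combination of the $g_\beta$, $\beta\in\cI_r$.

By \eqref{eq:coef} and triangularity, these $g_\beta$ are combinations of the $q^{w(\beta)}\delta_\beta$, $\beta\in\cI_r$, over $\QQ_p[\pi]/q^{r+1}$. Apply this to $g\,q^{w(\alpha)}\delta_\alpha$ and divide by $g(q)^r$.

(iii) The map $\vp^*u$ is equivariant modulo $\vp(a)$, and $\vp(\pi)^k\delta_\alpha\in A[\Gamma]$ for some $k$. As $\vp(\pi)$ is prime to $\vp(a)$, we conclude by \eqref{eq:tf}.
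\end{proof}

We next compute $\delta_\alpha$ modulo $q$. Put $Z_0=(Y_0^p-1)/(Y_0-1)$ and $Z_i=Y_i^p-1$ for $i\ge1$, and let $J\subset\QQ_p[Y]$ be the ideal they generate. Let $S_r\subset\QQ_p[Y]/J^{r+1}$ be the $\ZZ_p[Y]$-span of the $Z^{[k]}$. It is a ring, with $\ZZ_p$-basis the $Y^eZ^{[k]}$ with $e_0<p-1$, $e_i<p$ and $|k|\le r$. Consider the Newton polynomials
\[
b_\alpha=\prod_{i=0}^d\frac{1}{\lfloor\alpha_i/p\rfloor!}\prod_{0\le j<\alpha_i}(Y_i-\zeta^j).
\]
Each $b_\alpha$ is $Z^{[k]}$, with $k_i=\lfloor\alpha_i/p\rfloor$, times monic polynomials in the $Y_i$ of degree less than $\deg Z_i$, and each choice of degrees occurs once. So $(b_\alpha)_{\alpha\in\cI_r}$ is a $\ZZ_p[\zeta]$-basis of $\ZZ_p[\zeta]\otimes S_r$, and the other $b_\alpha$ span $\QQ_p(\zeta)\otimes J^{r+1}$.

Modulo $q$ the nodes $\eps^j$ become $\zeta^j$, and $\langle a\rangle$ becomes a unit times $\lfloor a/p\rfloor!$. Newton's interpolation formula with repeated nodes gives, for $\alpha\in\cI_r$,
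\begin{equation}\label{eq:newton}
\delta_\alpha n\equiv(\text{a unit depending only on }\alpha)\cdot(\text{coefficient of }b_\alpha\text{ in }G_n\bmod J^{r+1})\pmod q .
\end{equation}

Call a finite family in a free module \emph{unimodular} if it is a basis of a direct summand. A \emph{trivial} $\Gamma$-module, or Wach module, is a direct sum of copies of $A$.

\begin{lem}\label{lem:complete}
Let $P$ be a free $\Gamma$-module. Take finitely many $n_j\in\vp^*P$, $r_j\in\NN$ and $c_l\in P$. Suppose that the $\delta_\alpha n_j$ $(\alpha\in\cI_{r_j})$ and the $1\otimes c_l$ together form a unimodular family. After adding a trivial summand to $P$, this family extends to a basis of $\vp^*P$ by further elements $1\otimes c$ with $c\in P$.
\end{lem}

\begin{proof}
By \eqref{eq:taylor}, the coefficient of $Y^eZ^{[k]}$ in $G_{n_j}\bmod J^{r_j+1}$ has the form $X^{e'}\otimes m_{j,e,k}$ with $m_{j,e,k}\in D$. By \eqref{eq:newton}, the families $(\delta_\alpha n_j\bmod q)$ and $(1\otimes m_{j,e,k})$ differ by an invertible matrix over $A/q$. Now $\vp^*P/q=A/q\otimes_{\vp,R}M$, and $\vp\colon R\to A/q$ is faithfully flat. So the $m_{j,e,k}$ lie in $M$, and are unimodular together with the images of the $c_l$. A complement is stably free, so it becomes free after adding a trivial summand. Lift a basis of it to $P$.
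\end{proof}

The next lemma supplies elements in general position. What matters is that the height is strictly less than $r$.

\begin{lem}\label{lem:generic}
For $r\ge1$ there are a free Wach module $Q_r$ of height $\le r-1$ and an element $\kappa_r\in\vp^*Q_r$ such that $(\delta_\alpha\kappa_r)_{\alpha\in\cI_r}$ is unimodular. One can take $Q_1$ trivial.
\end{lem}

\begin{proof}
Let $T_k$ be the lattice of polynomials $f\in\QQ_p[x,y_1,\dots,y_d]$ of degree $\le k$ that map $\ZZ_p^\times\times\ZZ_p^d$ into $\ZZ_p$. Let $\sigma_a$ divide all variables by $a$, and let $\gamma_i$ replace $y_i$ by $y_i+1$. This is an action of $\Gamma$, and $g_\beta$ acts on the free module $T_k/T_{k-1}$ by $\beta_0^{-k}$. It follows that
\[
Q=\sum_{k\le r-1}\pi^kA\otimes T_k,
\]
with $\vp$ acting trivially on polynomials, is a free Wach module of height $\le r-1$. It is trivial if $r=1$.

Evaluation at $x=y=0$ maps $Q$ into $A+\pi A[1/p]$. Its pullback $\lambda\colon\vp^*Q\to A[1/p]$ therefore induces a map $\vp^*Q\to A/q$. Let $f\in T_k$ with $k\le r-1$, let $e\in\NN^{d+1}$, and put $n=\eps^{e_0}X^{e'}\otimes\pi^kf$. Then
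\[
\lambda(g_\beta n)=X^{e'}\cdot(Y^eh_{k,f})(\eps^{\beta_0},\dots,\eps^{\beta_d}),\qquad h_{k,f}=(Y_0^p-1)^kf(0,z_1/z_0,\dots,z_d/z_0).
\]
As in \eqref{eq:newton}, the $\lambda(\delta_\alpha n)\bmod q$ are, up to units and the factor $X^{e'}$, the coordinates of $Y^eh_{k,f}$ in the basis $(b_\alpha)$. In particular $h_{k,f}\in S_r$.

Let $\Sigma\subset S_r$ be the $\ZZ_p[Y]$-span of the $h_{k,f}$ with $k\le r-1$. It suffices to prove that $\Sigma=S_r$. For then we can pick elements $n_1,\dots,n_b$ as above whose series $Y^eh_{k,f}$ form a $\ZZ_p$-basis of $S_r$. The matrix $(\lambda(\delta_\alpha n_l))$ is invertible over $A/q$, so $Q_r=Q^{\oplus b}$ and $\kappa_r=(n_1,\dots,n_b)$ have the required property.

First take $f=\binom{(x^{p-1}-1)/p}{a}$, of degree $k=(p-1)a$. Up to a unit,
\[
h_{k,f}=\big((Y_0^p-1)^{p-1}/p\big)^{[a]}=\big(Z_0^p/p+cZ_0^{p-1}\big)^{[a]}\qquad\text{with }c\in\ZZ[Y_0].
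\]
This is a unit times $Z_0^{[pa]}$, plus a $\ZZ_p[Y_0]$-combination of the $Z_0^{[j]}$ with $j<pa$. By induction, $Z_0^{[j]}$ is a $\ZZ_p[Y_0]$-combination of such $h_{k,f}$ with $k\le(p-1)\lfloor j/p\rfloor$. This bound is at most $j-1$ when $j\ge1$.

Next take $f=\prod_i\binom{y_i}{k_i}$ with $k\in\NN^d$ and $|k|\le r-1$, and write $h_k=h_{|k|,f}$. Then $h_k\equiv z^{[k]}$ modulo $Z_0$. So $h_k-z^{[k]}$ lies in the ideal $\mathfrak a\subset S_r$ generated by the $Z_0^{[j]}$, $j\ge1$. Also $z^{[k]}\equiv Z^{[k]}$ modulo $J^{|k|+1}$.

Since $h_{k,f}$ is multiplicative in $(k,f)$, the module $\Sigma$ contains $Z_0^{[j]}h_k$ whenever $j\ge1$ and $j+|k|\le r$. This element differs from $Z_0^{[j]}Z^{[k]}$ by terms of $S_r$ for which $(j,|k|)$ is lexicographically larger. Descending induction gives $\mathfrak a\subset\Sigma$. Hence $z^{[k]}\in\Sigma$ for $|k|<r$.

Finally let $|k|=r$. Choose $i$ with $k_i>0$, and let $k'$ be $k$ with $k_i$ replaced by $0$. Then $\Sigma$ contains $Y_i^pz^{[k']}=\sum_lz_i^{[l]}z^{[k']}$, which is $z^{[k]}$ plus divided monomials in $z$ of lower degree. So $\Sigma$ contains all the $z^{[k]}$, and these span $S_r/\mathfrak a$.
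\end{proof}

We also put $(Q_0,\kappa_0)=(Q_1,\kappa_1)$.

\subsection{Proof of Proposition \ref{prop:quot}}

Let $N$ be a Wach module of height $\le s$, with generators $y_1,\dots,y_m$.

\subsubsection{Standard actions}

We form a finite set of indices $j$ with weights $r_j$. Start with $j=1,\dots,m$, of weight $s$. For each index $j$ with $r_j\ge2$, add one new index of weight $r_j-1$ for each basis vector of $Q_{r_j}$. The process terminates. For a finite set $\cL=\{1,2,\dots\}$, let $E$ be the free $A$-module with basis
\[
e_{j,\alpha}\quad(\alpha\in\cI_{r_j}),\qquad e_l\quad(l\in\cL).
\]
Call a $\Gamma$-module structure on $E$ \emph{standard} if, in $(E/qE)[1/p]$,
\[
g(e_{j,\alpha})=\sum_\beta a^{r_j}_{g,\alpha,\beta}\,e_{j,\beta},\qquad g(e_l)=e_l .
\]
Any two standard structures are congruent modulo $q$. Adding a trivial summand gives a standard structure for a larger $\cL$. We need two facts.

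\smallskip
(a) \emph{Let $P$ be a free $\Gamma$-module such that $(\delta_\alpha n_j,1\otimes c_l)$ is a basis of $\vp^*P$, for some $n_j\in\vp^*P$ and $c_l\in P$. Then the module $P^+$ with basis $(q^{w(\alpha)-r_j}\delta_\alpha n_j,1\otimes c_l)$ is a $\Gamma$-module, and defines a standard structure on $E$.}

Indeed, $\vp^*P\subset P^+$. The module $P^+[1/q]=\vp^*P[1/q]$ is $\Gamma$-stable, and so is $P^+[1/p]$ by Lemma \ref{lem:delta}(ii). Their intersection is $P^+$. We have $(g-1)P^+\subset P^+\cap\pi\vp^*P[1/q]=\pi P^+$. The structure is standard by Lemma \ref{lem:delta}(ii), and because $1\otimes c_l$ is invariant modulo $\vp(\pi)\vp^*P$.

\smallskip
(b) \emph{Let $N'$ be a Wach module of height $\le s$, and let $x_j\in\vp^*N'\cap q^{r_j}N'$ and $y'_l\in N'$. Then}
\[
e_{j,\alpha}\mapsto q^{w(\alpha)-r_j}\delta_\alpha x_j,\qquad e_l\mapsto\vp(y'_l)
\]
\emph{defines a linear map $E\to N'$ that is equivariant modulo $q$ for every standard structure.}

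Indeed, $\delta_\alpha x_j$ lies in $N'$ by Lemma \ref{lem:delta}(i), and in $q^{r_j-w(\alpha)}N'[1/\pi]$ by \eqref{eq:coef}. By \eqref{eq:tf} the map lands in $N'$. Equivariance follows from Lemma \ref{lem:delta}(ii) and \eqref{eq:tf}.

\smallskip
Apply Lemma \ref{lem:complete} and (a) to $\bigoplus_jQ_{r_j}$ and the elements $\kappa_{r_j}$. This shows that a standard structure $\rho_1$ exists once $\cL$ is large enough.

\subsubsection{Choice of elements}

Put $x_j=q^sy_j$ for $j=1,\dots,m$, and $x_j=0$ for the other indices. Put $y_l=0$ for $l>m$. Let $u\colon E\to N$ be the map attached to $(x_j,y_l)$ by (b).

Let $Q'=A^m\oplus\bigoplus_jQ_{r_j}$. We define $u'\colon E\to Q'$ by (b), from the following data. To the index created by a basis vector $v$ of $Q_{r_j}$, where $r_j\ge2$, assign $q^{r_j-1}v$. Assign the basis vectors of the remaining summands of $Q'$, which are trivial, to distinct $l>m$. Assign $0$ to everything else. Looking at the $e_{j,\alpha^0}$ and the $e_l$, we see that $(u,u')\colon E\to N\oplus Q'$ is surjective.

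Choose $n_j\in\vp^*E$ with image $(x_j,\kappa_{r_j})$, where $\kappa_{r_j}$ is placed in the $j$-th summand. For $l\le m$ choose $c_l\in E$ such that $u(c_l)=y_l$ and $u'(c_l)$ is the $l$-th basis vector of $A^m$.

By Lemma \ref{lem:delta}(iii), the image of the family $(\delta_\alpha n_j,1\otimes c_l)$ in $\vp^*Q'$ is congruent modulo $\vp(q)$ to a unimodular family. So the family itself is unimodular. By Lemma \ref{lem:complete}, after enlarging $\cL$ we can complete it to a basis by elements $1\otimes c_l$ with $l>m$. Comparing ranks, the $c_l$ are then indexed by $\cL$. Subtracting combinations of $c_1,\dots,c_m$, we arrange that $u(c_l)=0$ for $l>m$. Thus
\[
(\vp^*u)(n_j)=x_j\ \text{ for all }j,\qquad u(c_l)=y_l\ \text{ for all }l .
\]
The elements $n_j$ and $c_l$ are now fixed. If $\rho_1$ is replaced by another standard structure, the $\delta_\alpha n_j$ change only modulo $\vp(q)$, again by Lemma \ref{lem:delta}(iii). Hence $(\delta_\alpha n_j,1\otimes c_l)$ is a basis of $\vp^*E$ for \emph{every} standard structure.

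\subsubsection{Passing to the limit}

Given a standard structure $\rho_k$, let $\rho_{k+1}$ be the one obtained from it by (a). Let $\Phi_k\colon\vp^*E\to E$ be the linear map
\[
\delta_\alpha n_j\mapsto q^{r_j-w(\alpha)}e_{j,\alpha},\qquad 1\otimes c_l\mapsto e_l,
\]
where $\delta_\alpha$ is computed with $\rho_k$. By construction $\Phi_k$ intertwines $\vp^*\rho_k$ and $\rho_{k+1}$. Put $q_k=q\vp(q)\cdots\vp^{k-1}(q)$. We claim that
\[
\rho_{k+1}\equiv\rho_k\pmod{q_k},\qquad u\text{ is }\rho_k\text{-equivariant modulo }q_k .
\]
Both statements hold modulo $q$ for every $k$, which settles $k=1$. Assume them for $k$. Lemma \ref{lem:delta}(iii) gives
\begin{equation}\label{eq:Phi}
\Phi_{k+1}\equiv\Phi_k,\qquad u\circ\Phi_k\equiv\vp^*u\pmod{\vp(q_k)}.
\end{equation}
The map $\Phi_k$ is invertible after inverting $q$, and $q$ is prime to $\vp(q_k)$. By \eqref{eq:tf}, both statements for $k+1$ therefore hold modulo $\vp(q_k)$. They also hold modulo $q$, hence modulo $q\vp(q_k)=q_{k+1}$. This proves the claim.

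Since $q_k\in(p,\pi)^k$, the $\rho_k$ converge uniformly to a $\Gamma$-module structure $\rho$, for which $u$ is equivariant. The $\Phi_k$ converge to an equivariant map $\Phi\colon\vp^*E\to E$. It is given by the same formula in the limit basis, so it is injective and $q^s$ kills its cokernel. Thus $(E,\rho,\Phi)$ is a free Wach module of height $\le s$. By \eqref{eq:Phi}, the surjection $u$ is a morphism of Wach modules. \qed

\subsection{Proof of Theorem \ref{thm:summand}}

In this proof all Wach modules have height $\le s$, and we use Remark \ref{rem:basic}(ii) freely. Let $N$ be the Wach module of a lattice in $V$. The ring $A$ has finite global dimension, so by Proposition \ref{prop:quot} the module $N^*$ has a finite resolution by projective Wach modules. Dualizing gives a complex
\[
K^0\to K^1\to\dots\to K^m
\]
of projective Wach modules. As $N[1/p]$ is projective, we have $H^0(K)[1/p]=N[1/p]$, and some power $p^c$ kills $H^i(K)$ for all $i\ge1$.

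We construct a complex $C^1\to\dots\to C^m$ of free Wach modules, a map of complexes $u\colon C\to K$, and morphisms $h\colon C^i\to K^{i-1}$, with two properties. First, $p^ku=\mathrm dh+h\mathrm d$ for some $k$. Second, for $i\ge1$ the map $(\mathrm d,u)$ sends $C^i$ onto
\[
W^i=\{(z,x)\in C^{i+1}\oplus K^i:\ \mathrm dz=0,\ \mathrm dx=uz\}.
\]
Put $C^i=0$ for $i>m$, and suppose the data given in degrees $>i$, where $i\ge1$. For $(z,x)\in W^i$, the element $p^kx-hz$ is a cocycle of $K^i$. After replacing $(k,h)$ by $(k+c,p^ch)$, it is a coboundary. Hence the Wach module
\[
\widetilde W^i=\{(z,x,y)\in W^i\oplus K^{i-1}:\ \mathrm dy=p^kx-hz\}
\]
surjects onto $W^i$. By Proposition \ref{prop:quot} there is a surjection $C^i\to\widetilde W^i$ from a free Wach module. Its three components define $\mathrm d$, $u$ and $h$ in degree $i$. This completes the construction.

For $i\ge1$, the map $(z,x)\mapsto(\mathrm dz,uz-\mathrm dx)$ gives an exact sequence
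\[
0\to W^{i-1}\to C^i\oplus K^{i-1}\to W^i\to0 .
\]
Since $W^m=K^m$ is projective, so is $W^0$. The morphisms
\[
H^0(K)\to W^0,\quad x\mapsto(0,x),\qquad\qquad W^0\to H^0(K),\quad(z,x)\mapsto p^kx-hz
\]
have composite $p^k$. So $N[1/p]$ is a direct summand of $W^0[1/p]$, compatibly with $\vp$ and $\Gamma$.

Finally, let $W'$ be the kernel of a surjection onto $W^0$ from a free Wach module. Then $W^0\oplus W'$ is a Wach module that is free over $A$. Theorem \ref{thm:abh} and Lemma \ref{lem:hodge} finish the proof. \qed

\section{Crystalline representations not of finite $q$-height}

Throughout this section $d\ge1$, and the period rings are those of $\overline R$.

\subsection{Statement of the result}

Fix integers $r_i\ge0$ for $i\in\ZZ/h$, and an index $j$, with $r_0=1$ and $r_j=0$. Put $v_i=\sum_{k\ge1}r_{i+k}p^{-k}$. These numbers lie in $(p^h-1)^{-1}\ZZ$, and $v_{i+1}=pv_i-r_{i+1}$. We assume:
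\begin{enumerate}[label=(H\arabic*)]
\item the $v_i$ are pairwise distinct modulo $\ZZ$;
\item there are $a\in\ZZ[1/p]$ and $m\in\NN$ with $1/p\le a\le v_j-v_0-1$ and $p^{m+1}a\ge9$, such that $j\not\equiv\pm k\pmod h$ for $1\le k\le m$.
\end{enumerate}
Here are two choices, valid for every $p$.

\emph{First choice.} Take $(r_0,\dots,r_9)=(1,0,0,0,0,0,p,p,p,p)$ and $j=5$. Then
\[
v_0=\frac{p^5+p^4+p^3+p^2+1}{p^{10}-1},\qquad v_5-v_0=1+\frac{p^4+p^3+p^2}{p^5+1}.
\]
The ten cyclic shifts of the digit string $0000111101$ are distinct, which gives (H1). Condition (H2) holds with $a=1/p$ and $m=4$.

\emph{Second choice.} Take $(r_0,r_1,r_2)=(1,0,3(p^2+p+1))$ and $j=1$. Then $v_1-v_0=3p+1/(p^2+p+1)$. This is not an integer, so (H1) holds because $3$ is prime. Condition (H2) holds with $a=5$ and $m=0$.

\smallskip
Let $D_0=\bigoplus\QQ_pe_i$, with $\vp(e_i)=p^{r_i}e_{i+1}$ and $\Fil^kD_0=\bigoplus_{r_i\ge k}\QQ_pe_i$. Let $\nu$ be the endomorphism with $\nu(e_0)=p^{-1}e_j$ that kills the other $e_i$. Then $\nu^2=0$.

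Choose a closed point of $\operatorname{Spec}R/p$, with residue field $\kappa'$. Let $y\colon R\to O_{F'}=W(\kappa')$ be its Frobenius-equivariant lift, and put $x=X_1^{|\kappa'|-1}-1$. Then $y(x)=0$, while $y(\partial_1x)=|\kappa'|-1$ is a unit. Define
\[
D=R[1/p]\otimes D_0,\qquad\Fil^kD=(1+x\nu)\big(R[1/p]\otimes\Fil^kD_0\big),
\]
with the connection for which $D_0$ is horizontal.

\begin{thm}\label{thm:counter}
There is a crystalline representation $V$ of $G_R$ with $\ODcr(V)=D$. No $G_R$-stable lattice in $V$ has a projective Wach module.
\end{thm}

Together with the two choices above, this is Theorem \ref{intro:B}(i).

\subsection{Some lemmas on matrices}

Put $\tp=[p^\flat]$, $\xi=p-\tp$ and $\pi_1=\vp^{-1}(\pi)$. Both $\xi$ and $\pi/\pi_1$ generate $\ker\theta\subset\Ainf$. The element $\pi_1$ is a unit in $\BdR^+$ and in $\Bcr$. In $\Acr$ the elements $\vp^k(\xi)/p$, $k\ge1$, are units tending to $1$, and $\tp^{\,p}$ is divisible by $p$. The image of $\Acr$ in $\BdR^+/\xi^2$ is $\Ainf/\xi^2$. Finally $(\Fil^0\Bcr)^{\vp=1}=\QQ_p$; see \cite[\S6.2]{Bri08}.

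\begin{lem}\label{lem:lang}
For $P\in\GL_h(\Ainf[1/\xi])$ there is $B\in\GL_h(\Ainf[1/\pi_1])$ with $\vp(B)=PB$.
\end{lem}

\begin{proof}
Finite \'etale covers of $\overline R[1/p]$ split. As $\overline R$ is $p$-henselian, so do those of $\CC(\overline R)$ \cite[\S5.4]{GR03}, and hence those of its tilt \cite[Theorem 3.6.21]{KL15}. Solving Lang and Artin--Schreier equations successively, we find a solution $B\in\GL_h(W(\CC(\overline R)^\flat))$.

Suppose a matrix $B'$ over $W(\CC(\overline R)^\flat)$ satisfies $\vp(B')=C_1B'C_2$ with $C_1,C_2$ over $\Ainf$. Then $B'$ has entries in $\Ainf$, by the proof of \cite[Lemmas 3.8, 3.9]{Abh21}. This applies to $\pi_1^cB$ and to $\pi_1^cB^{-1}$ for large $c$.
\end{proof}

The infinite Frobenius product in the next proof is modelled on \cite[\S1.2]{Kis06}.

\begin{lem}\label{lem:modify}
Let $a\in\ZZ[1/p]$ and $m\in\NN$ satisfy $a\ge1/p$ and $p^{m+1}a\ge9$. Let $Z\in\tp^{\,a}\Mat_h(\Ainf)$ have square zero and commute with $\vp(Z),\dots,\vp^m(Z)$. Then there is $\Omega\in\GL_h(\Bcr)$ with
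\[
\vp(\Omega)=\Omega,\qquad\Omega\in(1+Z/\xi)\,\GL_h(\BdR^+).
\]
\end{lem}

\begin{proof}
For $U\in1+\tp^{\,5}\Mat_h(\Ainf)$ put $P_U=1+U^{-1}ZU/\xi$. For $k\ge1$ we have $\vp^k(P_U)^{\pm1}\in1+p^{-1}\tp^{\,p^ka}\Mat_h(\Acr)$. These matrices tend to $1$, and have entries in $\Acr$ for $k\ge2$. So
\[
H_U=\cdots\vp^2(P_U)\vp(P_U)
\]
converges in $\GL_h(\Acr[1/p])$. The matrix $C=\vp^m(P_1)\cdots\vp(P_1)$ commutes with $Z$. Put $\Psi(U)=C^{-1}H_U$.

In each of these products only the factor with $k=1$ can have a denominator, and that denominator is at most $p$. Telescoping therefore gives
\[
\Psi(1)-1\in p^{-3}\tp^{\,9}\Mat_h(\Acr),\qquad
\Psi(U)-\Psi(U')\in p^{-3}\tp^{\,pb}\Mat_h(\Acr)\ \text{ if }U\equiv U'\bmod\tp^{\,b}.
\]
Modulo $\xi^2$ we have $\tp^{\,4}\equiv p^4-4p^3\xi$. So over $\Ainf/\xi^2$ the two differences are divisible by $\tp^{\,5}$ and $\tp^{\,pb-4}$ respectively. Note that $pb-4\ge b+1$ for $b\ge5$.

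Starting from $U_0=1$, we can thus choose $U_{n+1}$ with $U_{n+1}\equiv\Psi(U_n)\bmod\xi^2$ and $U_{n+1}\equiv U_n\bmod\tp^{\,n+5}$. The $\tp$-adic limit $U$ satisfies $\Psi(U)\equiv U\bmod\xi^2$. That is, $H_U=C(1+\xi^2W)U$ for a matrix $W$ over $\BdR^+$.

Let $B$ be given by Lemma \ref{lem:lang} for $P_U$, and put $\Omega=H_UP_UB\in\GL_h(\Bcr)$. Since $\vp(H_UP_U)=H_U$, we have $\vp(\Omega)=\Omega$. Moreover
\[
\Omega=(1+Z/\xi)\,C\,\big[(1-Z/\xi)(1+\xi^2W)(1+Z/\xi)\big]\,UB .
\]
The bracket has entries in $\BdR^+$ and unit determinant, and $C,U,B\in\GL_h(\BdR^+)$.
\end{proof}

\subsection{Construction of the representation}

We first compute the periods of $D_0$. As $\CC_p^\flat$ is algebraically closed, there are $\eta_i\in W(\CC_p^\flat)^\times$ with $\vp(\eta_i)=\xi^{r_{i+1}}\eta_{i+1}$. They lie in $W(O_{\CC_p}^\flat)$, by the integrality argument of Lemma \ref{lem:lang} applied to $\vp^h$. We have
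\[
\eta_i=\vp^{-n}(\eta_{i+n})\prod_{k=1}^n\vp^{-k}(\xi)^{r_{i+k}},\qquad v_p(\theta\vp^{-k}\xi)=p^{-k},
\]
and $v_p(\theta\vp^{-n}\eta_{i+n})\to0$. Hence $v_p(\theta\eta_i)=v_i$. Put
\[
\omega_i=\xi^{r_i}\eta_i\prod_{k\ge1}\big(\vp^k(\xi)/p\big)^{r_{i-k}}.
\]
Then $\vp(\omega_i)=p^{r_i}\omega_{i+1}$, and $\theta(\omega_i/\xi^{r_i})$ has valuation $v_i$. The product of the $\omega_i$, divided by $t^{\sum r_i}$, lies in $\QQ_p^\times$. So $\omega_i\in\Bcr^\times$.

The vectors $f_i=\omega_i^{-1}e_i$ form a basis of $\Bcr\otimes D_0$ and of $\Fil^0(\BdR\otimes D_0)$, and $\vp(f_i)=f_{i+1}$. Therefore
\[
T_0=\Big\{\sum_i\vp^i(c)f_i:\ c\in W(\FF_{p^h})\Big\}
\]
is a lattice in a crystalline representation $V_0$ of $G_{\QQ_p}$ with $\mathbf D_{\mathrm{cris}}(V_0)=D_0$. An element $g$ multiplies $f_i$ by $\omega_i/g(\omega_i)\in W(\FF_{p^h})^\times$, so $T_0$ is stable.

\begin{lem}\label{lem:irr}
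Every $G_{F'}$-stable lattice in $V_0$ is of the form $p^cT_0$.
\end{lem}

\begin{proof}
The unit $g(\xi)/\xi$ maps to $1$ in $W(\overline{\FF}_p)$. So, modulo $p$, inertia acts on $f_i$ by the tame character $g\mapsto g(b)/b$, where $b$ has valuation $-v_i$. These characters are distinct by (H1). An inertia-stable subspace of $T_0/p$ is thus spanned over $\FF_{p^h}$ by some of the $f_i$. This span is stable under $\vp$, so it is zero or everything. Hence $T_0/p$ is irreducible under inertia.
\end{proof}

Let $E_{j,0}$ send $f_0$ to $f_j$ and kill the other $f_i$. Then $\nu=\xi^{-1}bE_{j,0}$, where $b=p^{-1}\xi\omega_j/\omega_0\in\BdR^+$ and
\[
v_p(\theta b)=v_j-v_0-1\ge a .
\]
Choose $z\in\tp^{\,a}\Ainf$ with $\theta(z)=x\theta(b)$. Let $Z$ be the matrix of $zE_{j,0}$ in a basis of $T_0$. Since $\vp^k(E_{j,0})=E_{j+k,k}$, condition (H2) allows us to apply Lemma \ref{lem:modify}. Put
\[
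V=\Omega V_0\subset\Bcr\otimes D_0 .
\]
Then $\vp$ fixes $V$, and $\Bcr\otimes V=\Bcr\otimes D_0$. Moreover $x\nu-Z/\xi=\xi^{-1}(xb-z)E_{j,0}$ has entries in $\Fil^0\cO\BdR$. As $E_{j,0}^2=0$, this gives
\[
\Fil^0\cO\BdR\otimes V=(1+x\nu)\,\Fil^0(\cO\BdR\otimes D_0)=\Fil^0(\cO\BdR\otimes D).
\]
It follows that $V=(\Bcr\otimes D_0)^{\vp=1}\cap\Fil^0(\cO\BdR\otimes D)$, which is stable under $G_R$. The action is continuous, because $\Omega^{\pm1}$ have entries in some $t^{-k}\Acr$ and $G_R$ acts continuously on $\Acr$. The two identities above now say that $V$ is crystalline, with $\ODcr(V)=D$ as a filtered $(\vp,\partial)$-module.

\subsection{End of the proof of Theorem \ref{thm:counter}}

Suppose that $N=\bN(T)$ is projective for some lattice $T\subset V$. Let $M=N/\pi N\subset D$. We identify the fiber of $N$ at $y$, show that the Hodge filtration is a filtration of $M$ by direct summands near $y$, and deduce a contradiction.

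The base change $N_y$ of $N$ along $y\colon A\to O_{F'}[[\pi]]$ is a Wach module for $F'$. Apply Lemma \ref{lem:hodge} to $N$ and to $N_y$. Since $y(x)=0$, the filtered $\vp$-module of $N_y$ is $F'\otimes D_0$. On the other hand, the elements
\[
n_i=\prod_{k\ge1}\big(\vp^{k-1}(q)/p\big)^{-r_{i-k}}\,e_i\in F'[[\pi]]\otimes D_0
\]
satisfy $\vp(n_i)=q^{r_i}n_{i+1}$, and $\Gamma_F$ multiplies $n_i$ by elements of $1+\pi\ZZ_p[[\pi]]$. They span a Wach module with the same filtered $\vp$-module. By Theorem \ref{thm:abh} for $F'$ and Lemma \ref{lem:irr}, after rescaling $T$ we have
\[
N_y=\bigoplus_iO_{F'}[[\pi]]\,n_i,\qquad M_y=\bigoplus_iO_{F'}e_i .
\]

Let $s_k$ be the sum of the $k$ smallest $r_i$. By Lemma \ref{lem:hodge}, the ideal of $k\times k$ minors of $\vp^*N\to N$ is contained in $q^{s_k}A$. Its image under $y$ is generated by $q^{s_k}$. From now on we localize at the chosen closed point. There this ideal equals $q^{s_k}A$, for every $k$.

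Gaussian elimination over the local ring gives bases in which $\vp^*N\to N$ is diagonal with entries $q^{r_i}$. So the image of $\vp^*N\cap qN$ in $\vp^*N/q=A/q\otimes_{\vp,R}M$ is a direct summand. By Lemma \ref{lem:hodge}, it becomes $A/q\otimes\Fil^1D$ after inverting $p$. By faithful flatness, $\Fil^1M=M\cap\Fil^1D$ is a direct summand of $M$.

The fiber of $\Fil^1M$ at $y$ is therefore $\bigoplus_{r_i\ge1}O_{F'}e_i$. Choose $n\in\Fil^1M$ with $y(n)=e_0$, and write $n=(1+x\nu)n'$ with $n'\in R[1/p]\otimes\Fil^1D_0$. Then
\[
y(\partial_1n)\equiv y(\partial_1x)\,p^{-1}e_j\pmod{F'\otimes\Fil^1D_0}.
\]
Since $r_j=0$ and $y(\partial_1x)$ is a unit, $y(\partial_1n)\notin M_y$. This contradicts $\partial_1M\subset M$. \qed

\section{Small weights and small dimension}

It remains to show that the Hodge--Tate length $p$ and the dimension $3$ cannot be lowered.

\begin{thm}\label{thm:small}
Let $N$ be a Wach module of height $\le s$, and $D=(N/\pi N)[1/p]$. Assume that
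\begin{enumerate}[label=\textup{(\alph*)}]
\item $s\le p-1$, or
\item the $\partial_i$ preserve every $\Fil^kD$.
\end{enumerate}
Then $N$ is projective and satisfies Definition \ref{def:fqh}(iv).
\end{thm}

If no two weights are consecutive, (b) follows from Griffiths transversality. So after a Tate twist we obtain Theorem \ref{intro:B}(ii). For $s\le p-2$, projectivity is in \cite[\S5.3]{Wur}, following Faltings \cite{Fal89}, and we adapt that length argument. The use of a Sen operator on the conjugate filtration is borrowed from the work of Bhatt--Lurie, Gee--Kisin and Gao--Liu; see \cite{GL24}.

\begin{proof}
Put $\overline N=N/(p,\pi)$, so that $\vp^*N/(p,\pi)=\vp^*\overline N$. It suffices to show that $\overline N$ and $\vp^*\overline N$ have finite filtrations with the same graded pieces, all projective over $R/p$.

Indeed, $\overline N$ is then projective, and so is $N$ because $(p,\pi)$ is regular on it. Also $\overline N\cong\vp^*\overline N$, so $\overline N$ becomes free on a finite \'etale cover of $R/p$ \cite[Proposition 4.1.1]{Kat73}. Lifting this cover to $R$, and lifting a basis, gives (iv).

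We use the following observation. Let $N_2\subset N_1$ be modules on which an element $a$ is injective, with $N_1/N_2$ killed by a power of $a$. Filter $N_2/a$ by the images of the $N_2\cap a^kN_1$, and $N_1/a$ by the images of the $a^{-k}N_2\cap N_1$. Both filtrations have graded pieces
\begin{equation}\label{eq:gr}
(N_2\cap a^kN_1)\big/\big((N_2\cap a^{k+1}N_1)+(aN_2\cap a^kN_1)\big).
\end{equation}

\emph{Case} (a). Put $F^k=\vp^*N\cap q^kN$, and let $C_k$ be the image of $q^{-k}F^k$ in $H=N/q$. Then $C_{-1}=0$ and $C_{p-1}=H$. The element $\sigma=\sigma_{1+p}$ acts linearly on $H$, and trivially on $\vp^*N/\vp(\pi)$. Hence $(\sigma-1)F^k\subset\pi qF^{k-1}$. Since $\sigma(q)/q\equiv1+p\bmod q$, we get
\[
\big(\sigma-(1+p)^{-k}\big)C_k\subset\pi C_{k-1}.
\]
The group $\Delta=\mu_{p-1}\subset\Gamma_F$ acts trivially modulo $\pi$ on $q^{-k}\vp^*N\cap N$, hence on $C_k/\pi C_k$. By Nakayama's lemma $C_k=\ZZ_p[\zeta]\,C_k^\Delta$, and averaging over $\Delta$ gives $(\pi C_k)^\Delta=pC_k^\Delta$. So $\pi$ can be replaced by $p$ in the last display.

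Thus $\Theta=(\sigma-1)/p$ acts on $H$, and $(\Theta-c_k)C_k\subset C_{k-1}$ for $c_k=((1+p)^{-k}-1)/p$. The numbers $c_0,\dots,c_{p-1}$ are distinct modulo $p$. So $H$ is the direct sum of the eigenspaces $H_k$ of $\Theta$, and $H_k\cong C_k/C_{k-1}$.

By \eqref{eq:gr}, $\vp^*N/q$ has a filtration with graded pieces $H_k$. These are $\pi$-torsion free. Hence $\vp^*\overline N$ has a filtration with graded pieces $H_k/\pi$, whose direct sum is $\overline N$.

Suppose that $\overline N$ is not projective. Localize at a minimal prime of its non-free locus, of height $n\ge1$. There $\ell(\overline N)=\sum_{i\ge1}\mathrm{length}\,\mathrm{Ext}^i_{R/p}(\overline N,R/p)$ is finite and positive. Flatness of Frobenius gives $\ell(\vp^*\overline N)=p^n\ell(\overline N)$, while the filtration gives $\ell(\vp^*\overline N)\le\ell(\overline N)$. This is absurd. So $\overline N$ and its summands $H_k/\pi$ are projective.

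\emph{Case} (b). Consider the unnormalized divided differences
\[
\nabla_{i,k}=\sum_{c=0}^k\ \prod_{0\le l\le k,\ l\ne c}(\eps^c-\eps^l)^{-1}\,\gamma_i^c .
\]
We claim that they preserve $N$ and $\vp^*N$. By \eqref{eq:tf}, this can be checked after inverting $p$ and completing along $\pi$ and along each $\vp^n(q)$. Along $\pi$, and for $\vp^*N$ along $q$, it follows from \eqref{eq:taylor0} and \eqref{eq:taylor} as in Lemma \ref{lem:delta}(i).

Along $\vp^n(q)$, the module $N$ agrees with $(\vp^n)^*N$, and also with $\vp^*N$ if $n\ge1$. By Lemma \ref{lem:hodge}, its completion is topologically spanned over $\QQ_p[\pi]$ by elements $\vp^n(q)^{-r}X^{e'}\otimes m$ with $m\in\Fil^rD$, the tensor product being taken along $\vp^{n+1}$. Now $\gamma_i^c(X^{e'}\otimes m)$ is the value at $Y=\eps^c$ of
\[
Y^{e_i}X^{e'}\otimes\exp\big(\log(Y^{p^{n+1}})\,\partial_i\big)m .
\]
By (b), this series in $Y^{p^{n+1}}-1$ has coefficients in $Y^{e_i}X^{e'}\otimes\Fil^rD$. The argument of Lemma \ref{lem:delta}(i) applies again and proves the claim. In particular the $\nabla_{i,k}$ preserve $A$.

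Let $G$ be one of the modules \eqref{eq:gr} for $N_2=\vp^*N/p$, $N_1=N/p$ and $a=\pi$. The $\nabla_{i,k}$ are $\ZZ_p[[\pi]]$-linear, so they act on $G$, and $\gamma_i=1+\pi\nabla_{i,1}$ acts trivially. By the Leibniz rule for divided differences, $\sum_k\nabla_{i,k}U^k$ is an automorphism of $G[[U]]$. It is semilinear for the automorphism $X_i\mapsto(1+U)X_i$ of $(R/p)[[U]]$.

The Fitting ideals of $G$ are therefore stable under all Hasse derivatives. A non-zero element of the domain $R/p$ has a non-vanishing Hasse derivative at each closed point. So each Fitting ideal is $0$ or $R/p$, and $G$ is projective.
\end{proof}

\end{document}
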